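\documentclass[prl,aps,twocolumn,floats]{revtex4-1}
\usepackage{amsmath}
\begin{document}

\title{Spectral Weight and High-Frequency Tail of the Higgs Resonance\\
in (2+1)-Dimensional $U(1)$ Critical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact constraints on the universal scalar spectral functions at the
Lorentz-invariant superfluid to Mott insulator transition in two dimensions.
The logarithmic weight of the superfluid response exceeds that of the insulator
by $2.54(3)$ plateau heights, a number fixed by the specific heat of the
$\lambda$ transition. We obtain the critical plateau and its leading corrections
in closed form, which gives the smooth part of both functions to about one
percent above ten times the gap. The sign of the corrections shows that
absorption at fixed frequency has a maximum inside the superfluid, while a
moment bound excludes a comparable peak in the insulator. The results follow
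from scaling, the operator product expansion, and published static data, without
numerical analytic continuation.
\end{abstract}

\maketitle

Near the quantum critical point (QCP) separating a superfluid (SF) from a Mott
insulator (MI) at integer filling, lattice bosons are described by a
relativistic theory of a complex field~\cite{fisher}. Oscillations of its modulus
form the Higgs mode, which has been probed with cold atoms~\cite{endres} and
superconducting circuits~\cite{miao}. In two dimensions the mode decays into
phonon pairs with a coupling of order unity. It is best seen in the scalar
spectral function $S(\omega)$, which starts as $\omega^3$~\cite{csy,paa} and
ends in a quasiplateau $\propto\omega^\sigma$, with $\sigma=3-2/\nu=0.0225$.

Analytic evidence for a resonance between these limits comes from expansions in
$1/N$~\cite{ps} and around $3+1$ dimensions~\cite{katan}. Quantitative knowledge
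is numerical. Following Ref.~\cite{pp}, Chen {\it et al.}~\cite{chen} continued
Monte Carlo (MC) data to real frequencies. They found a peak at
$\omega_H/\Delta=3.3(8)$, where $\Delta$ is the single-particle MI gap at the
same distance from the QCP, and a plateau whose height was uncertain by 17\%.
They also reported a similar peak in the MI, at $3.2(8)\Delta$, and a weaker one
in the normal critical liquid (NL). Other MC work gave
$\omega_H/\Delta=2.1(3)$ and was inconclusive about the MI~\cite{gazit}.
Truncated renormalization group flows produced an MI peak in one
approximation~\cite{rd} and none in a better one, which gave
$\omega_H/\Delta\approx2.2$ in the SF~\cite{rld}. Neither approach has firm
control of the error in the line shape.

The operator product expansion (OPE) offers such control at high frequency. It
underlies the Fisher--Langer law~\cite{fl}, QCD sum rules~\cite{svz}, and
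conformal perturbation theory~\cite{gm,ccm}, from which we borrow our tools. For
the scalar response, its form is known in the disordered phase~\cite{cpv}, and
general asymptotic formulas and sum rules have been derived at finite temperature
and detuning~\cite{wk,lucas,lsw}. To our knowledge it has not been used to
determine the SF spectral function.

In this Letter, we connect the spectral functions to static quantities that are
known accurately. Let $g$ be the detuning, positive in the MI, and let
$S={\rm Im}\,\chi/\pi$ be the response per unit area to a uniform modulation of
$g$. The sound velocity is set to unity. We normalize the universal functions by
\begin{equation}\label{def}
S(\omega)=K\frac{\Delta^3}{g^2}\,\Phi\Big(\frac{\omega}{\Delta}\Big),\quad
K=\frac{(R_\xi^+)^3}{2\nu}=0.0336(3),
\end{equation}
where $R_\xi^+$ is the two-scale-factor ratio of the three-dimensional XY model.
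Our main results are the sum rule
\begin{equation}\label{weight}
\int_0^\infty\!\frac{dx}{x}\,[\Phi_{\rm SF}-\Phi_{\rm MI}]
=\frac{1-A_-/A_+}{\sigma}=2.54(3),
\end{equation}
in which $A_\pm$ are the XY specific heat amplitudes, and the large-$x$ law
\begin{equation}\label{tail}
\Phi^{\rm as}_\pm(x)=\Big(\frac{x}{x_+}\Big)^{\sigma}
\Big[1\mp\frac{B}{x^{1/\nu}}\,\ell\Big(\frac{bx}{x_\pm}\Big)\Big].
\end{equation}
Upper signs refer to the MI and lower signs to the SF, and
$\ell(z)=(1-z^{-\sigma})/\sigma$ is close to $\ln z$. We obtain closed formulas
for $b=43.4$, $B=0.469(3)$, and $x_+/x_-=13.7(4)$. The remaining constant,
$x_+=3.1(4)$, enters only weakly and is found by matching to static data.
Values are listed in Table~\ref{tab}.

\begin{table}[b]
\caption{\label{tab}Smooth part of the universal functions, from
Eq.~(\ref{tail}). Errors include the inputs and an estimate of the next order.}
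\begin{ruledtabular}
\begin{tabular}{lcccc}
$\omega/\Delta$ & 10 & 15 & 20 & 40\\ \hline
$\Phi_{\rm SF}$ & 1.135(15) & 1.099(7) & 1.085(5) & 1.076(4)\\
$\Phi_{\rm MI}$ & 0.954(6) & 0.993(4) & 1.013(3) & 1.047(3)
\end{tabular}
\end{ruledtabular}
\end{table}

We make two standard assumptions, and ``exact'' means exact given these. First,
the scaling limit is the unitary $O(2)$ conformal field theory perturbed by
$g\int\! d^3r\,s$, where $s\sim|\Psi|^2$ has dimension $h=3-y$ with $y=1/\nu$.
Thus $\sigma=2h-3=h-y$. Second, the OPE holds with state-independent
coefficients that have power series in $g$~\cite{gm}. Reference~\cite{lucas}
found an extra logarithm in the ordered-phase conductivity at $N=\infty$ and left
that phase open. Our correlator involves only symmetry singlets. Its $N=\infty$
form at momentum $p$, proportional to $p^2/(p+\omega_0)$ with $\omega_0$ set by
the stiffness~\cite{ps}, has no such logarithm.

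The ground state energy of this theory is the XY free energy. Hence the static
response is the XY specific heat,
$\chi(g)=\chi(0)+A_\pm|g|^{-\alpha}$, with $\alpha=-\nu\sigma$ and $A_\pm<0$.
We use $\nu=0.6717(1)$~\cite{campo} and the MC values~\cite{has06,has08}
\begin{align}
(1-A_+/A_-)/\alpha&=4.01(5),\nonumber\\
R_\xi^+\equiv(\alpha A_+g^{2-\alpha})^{1/3}\,\xi&=0.3562(10).\label{input}
\end{align}
The second-moment correlation length $\xi$ equals $1/\Delta$ to about
0.02\%~\cite{has08}, and we identify the two. With
$\langle s(r)s(0)\rangle=r^{-2h}$ at the QCP, the conformal bootstrap
gives~\cite{chester}
\begin{equation}\label{lam}
\lambda\equiv\lambda_{sss}=0.83091(3),\quad\lambda_{\Psi\Psi s}=0.68713(3).
\end{equation}

At $T=0$ the connected correlator $G(r)$ of $s$ is rotationally invariant.
Its spatial integral at imaginary time $\tau$ is therefore
$2\pi\int_\tau^\infty rG\,dr=\int S e^{-\omega\tau}d\omega$, and differentiation
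gives
\begin{equation}\label{spec}
2\pi\tau G(\tau)=\int_0^\infty\!d\omega\,\omega S(\omega)e^{-\omega\tau}.
\end{equation}
At the QCP this yields $S_c=2\pi\omega^\sigma/\Gamma(2+\sigma)$. In terms of the
ratio $R(\omega/\Delta)=S/S_c\ge0$, Eq.~(\ref{spec}) reads
\begin{equation}\label{avg}
\tau^{2h}G(\tau)=\int_0^\infty\!dv\,\frac{v^{1+\sigma}e^{-v}}{\Gamma(2+\sigma)}
\,R\Big(\frac{v}{\Delta\tau}\Big).
\end{equation}
The right-hand side is an average of $R$ with a positive normalized weight.

The left-hand side follows from the OPE. To find the coefficient of the identity
to first order in $g$, we may switch on the perturbation only in a ball of radius
$L\gg\tau$. Integrating the critical three-point function
$\lambda(\tau|{\bf z}||{\bf z}-\tau{\bf e}|)^{-h}$ over ${\bf z}$ in this ball,
with ${\bf e}$ a unit vector, gives
\[
\delta G=-g\lambda\tau^{-h}\big[J\tau^{-\sigma}-4\pi L^{-\sigma}/\sigma+\dots\big],
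\]
where
\begin{equation}\label{J}
J=\int\!\frac{d^3z}{|{\bf z}|^h|{\bf z}-{\bf e}|^h}
=\frac{\pi^{3/2}\,\Gamma(y/2)^2\,\Gamma(\sigma/2)}{\Gamma(h/2)^2\,\Gamma(y)} .
\end{equation}
The integral converges, and is positive, because $3/2<h<3$. In the same state
$\langle s\rangle=4\pi gL^{-\sigma}/\sigma$, once the cutoff-dependent analytic
background is removed from $s$. The $L$-dependent term of $\delta G$ is thus the
OPE term $\lambda\tau^{-h}\langle s\rangle$, and the $J$ term belongs to the
identity. In either phase we then have
\begin{equation}\label{ope}
\tau^{2h}G=1+\lambda u+O(\tau^{2y}),\quad
u=\langle s\rangle\tau^h-gJ\tau^y .
\end{equation}
The remainder contains $g^2\tau^{2y}$, $g\langle s\rangle\tau^3$, the
disconnected part $\langle s\rangle^2\tau^{2h}$, and irrelevant scalars.
Operators with spin have no expectation value. The same calculation multiplies
the correlator of $\Psi$ by $1-g\lambda_{\Psi\Psi s}J\tau^y$. With the signs in
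Eq.~(\ref{lam}), positive $g$ therefore weakens phase coherence and is indeed the
MI side.

To derive the sum rule, write $\chi(g)-\chi(0)=\int d^3r\,[G-G_c]$. Both terms are
integrable at large $r$, since $G_c=r^{-3-\sigma}$ and $G$ decays at least as
$r^{-6}$. At small $r$ their difference is $O(g\,r^{y-2h})$, which is also
integrable. The lattice scale thus contributes only $O(g)$, negligible against
$|g|^{-\alpha}$. Inserting Eq.~(\ref{spec}) and integrating over $r>\epsilon$,
we find
\begin{equation}\label{kk}
A_\pm|g|^{-\alpha}=2\int_0^\infty\!\frac{d\omega}{\omega}\,[S-S_c],
\end{equation}
where a convergence factor $(1+\epsilon\omega)e^{-\epsilon\omega}$ with
$\epsilon\to0$ is understood. This is the analog of the low-energy theorem for
the trace of the stress tensor in QCD~\cite{nsvz}.

Now define $x_\pm$ by $A_\pm|g|^{-\alpha}=-2S_c(x_\pm\Delta)/\sigma$, so that
\begin{equation}\label{ratio}
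x_+/x_-=(A_+/A_-)^{1/\sigma}.
\end{equation}
The definition of $R_\xi^+$ becomes $S_c(x_+\Delta)=K\Delta^3/g^2$. This shows
that $\Phi=(x/x_+)^\sigma R$, and it relates the coupling to the gap:
\begin{equation}\label{mass}
\hat g\equiv\frac{|g|}{\Delta^y}
=\Big[\frac{K\,\Gamma(2+\sigma)}{2\pi x_+^\sigma}\Big]^{1/2}=0.0726(4).
\end{equation}
Equation~(\ref{kk}) takes the form
\begin{equation}\label{step}
\int_0^\infty\!\frac{dx}{x}\Big[\Phi_\pm-\Big(\frac{x}{x_+}\Big)^\sigma
\theta(x-x_\pm)\Big]=0 .
\end{equation}
Each phase has the weight of a plateau cut off below $x_\pm$. Subtracting the two
cases proves Eq.~(\ref{weight}). The helium value $4.15$ of the first ratio in
Eq.~(\ref{input})~\cite{lipa} would raise the result by about 3\%.

The same amplitudes fix the tail. Integrating
$\partial_g\langle s\rangle=-A_\pm|g|^{-\alpha}$ gives
$\langle s\rangle=-gA_\pm|g|^{-\alpha}/(1-\alpha)$, and hence
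\begin{align}
u&=\mp\,\hat g\sigma J\,(\Delta\tau)^y\,\ell\big(a/x_\pm\Delta\tau\big),\label{u}\\
a^\sigma&=\sigma J(1-\alpha)\Gamma(2+\sigma)/4\pi .\nonumber
\end{align}
Numerically, $\sigma J=12.80$ and $a=6.78$. By Eq.~(\ref{avg}), a term $\tau^c$ in
$\tau^{2h}G$ corresponds to $\omega^{-c}\,\Gamma(2+\sigma)/\Gamma(2+\sigma-c)$ in
$R$. Taking $c=y$ and $c=h$, we obtain Eq.~(\ref{tail}) with
\begin{equation}\label{Bb}
B=\frac{\lambda\hat g\sigma J\,\Gamma(2+\sigma)}{\Gamma(3h-4)},\qquad
b^\sigma=\frac{a^\sigma\,\Gamma(h-1)}{\Gamma(3h-4)} .
\end{equation}
The remainder in Eq.~(\ref{ope}) contributes $O(\tau^{1-2\sigma})$ to
Eq.~(\ref{spec}) and vanishes as $\tau\to0$. This gives a second exact sum rule,
\begin{equation}\label{fsum}
\lim_{\epsilon\to0}\int_0^\infty\!dx\,x\,e^{-\epsilon x}\,
[\Phi_\pm-\Phi_\pm^{\rm as}]=0 .
\end{equation}

Like any OPE result, Eq.~(\ref{tail}) gives the power-law part of $\Phi$. It has
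no trace of the secondary peak near $x=15$ seen in Ref.~\cite{chen}, but it cannot
exclude oscillations that average out in Eq.~(\ref{avg}). Whenever we use
Eq.~(\ref{ope}) at finite $\tau$, we take $u^2$ as the truncation error. This is
an estimate rather than a bound. Its image in $\Phi$ is about
$1.7x^{-3}\ln(4.4x/x_\pm)$, which is below 0.01 for $x\ge10$.

In the SF phase, the existence of an absorption maximum follows without any
truncation. There $g<0$, while $\lambda$ and $J$ are positive and $y<h$. By
Eq.~(\ref{ope}), the average (\ref{avg}) exceeds unity for all sufficiently small
$\tau$. Therefore
\begin{equation}\label{over}
\sup_x R_{\rm SF}(x)>1 .
\end{equation}
The ratio $R_{\rm SF}$ vanishes as $x\to0$ and, by the scaling hypothesis, tends
to unity as $x\to\infty$, so it peaks at finite $x$. Since
$R=S(\omega,g)/S(\omega,0)$, a sweep of $g$ at any fixed frequency in the scaling
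regime meets a maximum inside the SF, where the absorption is stronger than at the
QCP.

A maximum of $\Phi_{\rm SF}$ itself must also overcome the slow growth of the
plateau. If $\Phi_{\rm SF}$ were nondecreasing, then
$\tau^3G\propto\int dv\,ve^{-v}\Phi_{\rm SF}(v/\Delta\tau)$ could not increase
with $\tau$. But Eq.~(\ref{u}) gives $u=0.0185$ at $\Delta\tau=0.02$ and
$u=0.064$ at $\Delta\tau=0.05$. Between these points $\tau^3G$ grows by a factor
$1.016(5)$. Subject to the truncation estimate at this small $u$, $\Phi_{\rm SF}$
therefore has a local maximum.

The sum rules show that the feature is large. According to Eq.~(\ref{tail}), only
$0.14$ of the excess weight (\ref{weight}) lies above $x=10$, and
Eq.~(\ref{step}) gives
\begin{equation}
\int_0^{10}\Phi_{\rm SF}\,\frac{dx}{x}=3.65(15).
\end{equation}
The fitting formula of Ref.~\cite{chen}, scaled to the same plateau, gives about
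$2.7$ and so misses a quarter of this weight. To locate the weight roughly, one
may use Eq.~(\ref{tail}) down to $x=4$, where it is no longer controlled.
Equations~(\ref{step}) and (\ref{fsum}) then give
$\int_0^4\Phi_{\rm SF}\,dx/x\approx2.5$ and
$\int_0^4x\,\Phi_{\rm SF}\,dx\approx16$. The resulting root-mean-square frequency,
about $2.5\Delta$, is compatible with the peak positions of
Refs.~\cite{gazit,rld}.

The SF also shows the phase reversal expected of a driven oscillator. At long
wavelengths $s$ contains $\frac12(d\rho_s/dg)(\partial\varphi)^2$, where $\rho_s$
is the stiffness and $\varphi$ the phase. The amplitude for creating two phonons
of total energy $\omega$ is thus proportional to $\omega^2f(\omega)$ with
$f(0)=1$. Their phase space scales as $1/\omega$, and other final states only add
weight, so $S\ge C\omega^3|f|^2$ with $C>0$. For this argument alone we assume the
usual form factor analyticity: $f$ is analytic in the upper half plane, continuous
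and polynomially bounded up to the real axis, and $f(-\omega)=f(\omega)^*$ there.

Choose $\kappa$ with $1+\sigma<\kappa<2$, which is possible whenever $\nu<1$. The
Cauchy--Schwarz inequality gives
\[
\Big(\int_1^\infty\!|f|\,d\omega\Big)^2\le
\int_1^\infty\!\frac{S\,d\omega}{C\omega^{\kappa}}
\int_1^\infty\!\omega^{\kappa-3}d\omega .
\]
Both factors are finite, the first because Eq.~(\ref{spec}) at $\tau=1/\Omega$
implies $\int_0^\Omega\omega S\,d\omega=O(\Omega^{2+\sigma})$. For large $n$,
closing the contour shows that $f(\omega)(1-i\epsilon\omega)^{-n}$ integrates to
zero over the real axis. Dominated convergence as $\epsilon\to0$ then yields the
superconvergence relation
\begin{equation}\label{phase}
\int_0^\infty{\rm Re}\,f(\omega)\,d\omega=0 .
\end{equation}
Hence ${\rm Re}\,f$ changes sign at a finite frequency. The condition $\nu<1$
cannot be dropped. At $N=\infty$, where $\nu=1$ and there is no resonance,
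$f=1/(1-i\omega/\omega_0)$ has a positive real part everywhere.

In the MI phase the correction in Eq.~(\ref{tail}) is negative, so the plateau is
approached from below. The region near threshold is constrained by the
small-momentum expansion of the XY energy correlator. Its singular part at
momentum $p\Delta$, normalized to unity at $p=0$, is $1+\sum_ne_np^{2n}$. By the
Fourier transform of Eq.~(\ref{spec}) and the definition of $K$, it equals
$1+\sigma Q(p)$, where
\begin{equation}\label{Q}
Q=\int_2^\infty\!\frac{dx}{x}\frac{p^2\,\Phi_{\rm MI}}{x^2+p^2}
=\frac{p^2}{8}\int_0^1\!\frac{\Phi_{\rm MI}\,dt}{1+p^2t/4}
\end{equation}
and $t=4/x^2$. For $\bar e_n=(1-2n/\sigma)e_n$, resummed four-loop series give
$\bar e_1=-0.155(5)$ and the successive ratios $\bar e_{n+1}/\bar e_n=-0.199(1)$,
$-0.216(2)$, $-0.226(2)$, $-0.232(2)$~\cite{cpv}. We treat these errors as
independent. Expanding Eq.~(\ref{Q}), we find that the moments
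$m_k=\int_0^1t^k\Phi_{\rm MI}\,dt$ obey $m_{n-1}=4^n|\bar e_n|/(n-\sigma/2)$.
Their central values are
\[
m_{0,\dots,4}=0.627,\ 0.2482,\ 0.1427,\ 0.09664,\ 0.07170 .
\]

The MI peak of Ref.~\cite{chen} was placed in the window $2.4\le x\le4$, that is,
$1/4\le t\le25/36$. Average $\Phi_{\rm MI}$ over this window with the slowly
varying weight $t^2(1-t)^2$, whose integral there is $0.0242$. Because
$\Phi_{\rm MI}\ge0$ outside the window,
\begin{equation}\label{bound}
\overline{\Phi}_{\rm MI}\le\frac{m_2-2m_3+m_4}{0.0242}=0.87(6).
\end{equation}
The plateau in the same window is $1.00(1)$. The average thus stays below the
plateau even if the MI absorbs nowhere else. A peak resembling the SF one is
excluded, although a narrow line of small weight is not. This supports the
conclusion of Ref.~\cite{rld} by a positivity bound of the kind discussed in
Ref.~\cite{abbott}.

The moments also determine $x_+$. Fourier transformation of Eq.~(\ref{ope}) gives,
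at large $p$,
\begin{equation}\label{Qas}
Q\simeq\Big(\frac{p}{x_+}\Big)^\sigma\Big[\frac{\pi/2}{\sin\frac{\pi\sigma}{2}}
+\frac{B'}{p^y}\,\ell\Big(\frac{b'p}{x_+}\Big)\Big]-\frac1\sigma .
\end{equation}
Here $B'=\pi B/2\zeta=0.990$ and
$b'=b\,[\sin(\pi y/2)/\zeta]^{1/\sigma}=10.05$, with
$\zeta=\sin[\pi(y-\sigma)/2]$. We match at $p^2=32$, where
$Q=4\int\Phi_{\rm MI}\,dt/(1+8t)$. With $T_5$ the Chebyshev polynomial, consider
\begin{align*}
P(t)&=\frac{1-T_5(1-2t)/T_5(5/4)}{1+8t}\\
&=\frac{961-4488t+10304t^2-10752t^3+4096t^4}{1025}.
\end{align*}
On $[0,1]$ it reproduces $1/(1+8t)$ with relative error at most $64/1025$. By
positivity, $4\int P\,\Phi_{\rm MI}\,dt=0.83(5)$ equals $Q$ to the same relative
accuracy. The truncation error of Eq.~(\ref{Qas}) is about $0.03$. Adding the
three errors linearly, we obtain $x_+=3.1(4)$, and Eq.~(\ref{ratio}) gives
$x_-=0.23(3)$.

As a check we repeat the matching at $p^2=12$, where the moments give
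$Q=0.49(2)$. The $B'$ term now supplies three quarters of $Q$, yet the central
value is again $x_+=3.1$. Without that term the two matchings would give $2.5$ and
$2.1$. The four-loop data thus agree with both the sign and the size of the tail
computed from the bootstrap and MC inputs.

For the NL, the form of the tail is known~\cite{wk}, and we add its sign and size.
At $g=0$ and $T>0$ one has $u=\langle s\rangle_T\tau^h$. The stress tensor and the
Bose factor change the average (\ref{avg}) only at order $(T\tau)^3$. The thermal
bootstrap gives $\lambda_{\Psi\Psi s}\langle s\rangle_T=0.73(14)\,T^h$~\cite{barrat},
so the rule used for Eq.~(\ref{Bb}) yields
\begin{equation}
R_{\rm NL}\simeq1+0.5(1)\,(T/\omega)^h .
\end{equation}
Since $u>0$, the argument for Eq.~(\ref{over}) applies, and the NL response also
rises above the critical one. This agrees with the weak peak seen in
Ref.~\cite{chen}, but does not by itself imply a long-lived mode.

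In conclusion, we have shown that static XY data fix the excess spectral weight of
the SF, the absolute height of the plateau, and the approach to it from both
phases. The SF absorption maximum follows from the sign of one OPE coefficient,
and the phase reversal of the two-phonon amplitude from $\nu<1$, with no expansion
in $1/N$ or in the dimension. The MI has no comparable peak. We have not improved
on the best numerical values of the peak position or width. Equations
(\ref{weight}), (\ref{tail}), and (\ref{fsum}) can be imposed as linear
constraints in future analytic continuations, and the first two can be tested by
modulating the same sample on both sides of the transition.

\end{document}
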